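# A short proof of network change point localisation under local differential privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Networks that evolve over time often have to be privatised before they can be analysed. Li, Berrett and Yu showed that network binary segmentation still localises their change points under edge and node local differential privacy. We give one short, self-contained proof of both theorems. Its main step moves the estimated split to each of the two neighbouring change points and adds the resulting inequalities. This replaces the analysis of the shape of the population CUSUM curve. A one-line comparison with the uniform distribution replaces the covariance calculation for the node mechanism. The proof allows a wider range of thresholds and gives smaller localisation errors. We also derive the accompanying lower bounds.

## 1 Introduction

Records of contacts or purchases form networks whose structure may change abruptly, and whose members may be unwilling to disclose their links. Local differential privacy (LDP) lets them release randomised data only [e.g. 10, 11]. Li, Berrett and Yu [1] studied when change points can be recovered from such data. Their main results, Theorems 3 and 4 in [1], are guarantees for network binary segmentation (NBS) under edge and node LDP. In the edge case the required signal strength is optimal up to logarithmic factors.

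Both proofs rest on Wang, Yu and Rinaldo [2], who extended Venkatraman's study of the CUSUM curve [3] to matrices. The edge result is deduced from Theorem 1 of [2]. The node result needs the covariance of the privacy mechanism, three Bernstein-type lemmas, and a four-step induction that calls on further lemmas of [2].

The main difficulty is that a scanned interval may contain several changes. The same difficulty arises for univariate wild binary segmentation [e.g. 4, 5]. It can be avoided by selecting the narrowest significant interval [e.g. 6], but that is a different algorithm. Later work has carried the approach of [2] to multilayer networks [e.g. 7]. We are not aware of a subsequent simplification of the proofs in [1].

Our contributions are as follows.

- We locate the CUSUM maximiser by a two-sided exchange argument (Lemma 7), whatever the directions and relative sizes of the jumps in the interval. It starts from the classical sum-of-squares identity for merging two groups [8], and is in the spirit of Hartigan's transfer test in clustering [9]. The surrounding induction follows the outline of [4], with a separate tolerance for each jump as in [5].

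- We treat both privacy models at once, by showing that both mechanisms have sub-Gaussian output (Lemma 5). For the spherical analogue of the node mechanism, this property was obtained from Lévy's lemma in [12]. Here it is enough that the output density is at most two.

- We strengthen both theorems. The terms of order $\sqrt\Delta$ disappear from the localisation errors, and the signal-to-noise conditions are weakened.

The whole proof of the two theorems is in Appendix B and uses no result from the change point literature. Appendix A is logically separate and supplies the lower bounds.

**Notation.** We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Euclidean inner product and norm, which for matrices are the Frobenius ones. The average of $X(s+1),\dots,X(e)$ is $\bar X_{(s,e]}$. A random vector or matrix $X$ is $\sigma$-sub-Gaussian if
$$\mathbb E\exp\langle h,X-\mathbb EX\rangle\le\exp(\sigma^2\|h\|^2/2)\quad\text{for all }h.$$
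The privacy level is $\alpha\in(0,1)$, and $\gamma=(e^\alpha-1)/(e^\alpha+1)\ge\alpha/3$.

### 1.1 Problem setup

The models are those of [1].

**Definition 1** (Inhomogeneous Bernoulli network, IBN). An IBN is a symmetric random matrix in $\{0,1\}^{n\times n}$ whose entries on and above the diagonal are independent. In this case we set $n_1=n_2=n$.

**Definition 2** (Bipartite IBN). A bipartite IBN is a random matrix in $\{0,1\}^{n_1\times n_2}$ with independent rows. Dependence within a row is unrestricted.

**Assumption 1.** The matrices $A(1),\dots,A(T)$ are independent IBNs, or independent bipartite IBNs, with means $\Theta(t)$. There are integers $1=\eta_0<\eta_1<\dots<\eta_{K+1}=T+1$, with $K\ge1$, such that $\Theta(t)\ne\Theta(t-1)$ exactly when $t\in\{\eta_1,\dots,\eta_K\}$. We put
$$\Delta=\min_{1\le k\le K+1}(\eta_k-\eta_{k-1}),\qquad \rho=\max_{t,i,j}\Theta_{ij}(t),\qquad \kappa_0=\min_{1\le k\le K}\frac{\|\Theta(\eta_k)-\Theta(\eta_k-1)\|}{\rho\sqrt{n_1n_2}}.$$

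## 2 Network local differential privacy

The data are divided into units, which are privatised in a fixed order. A unit with value $x$ is released through a kernel $Q(\cdot\mid x,\mathcal H)$, which may depend on the unit and on the earlier outputs $\mathcal H$. The mechanism is $\alpha$-LDP if every such kernel satisfies
$$Q(\cdot\mid x,\mathcal H)\le e^\alpha Q(\cdot\mid x',\mathcal H)\quad\text{for all }x,x',\mathcal H.\tag{1}$$

**Definition 3** (Edge and bipartite node $\alpha$-LDP). Edge $\alpha$-LDP is (1) with the entries $A_{ij}(t)$, $i\le j$, of IBNs as units. Bipartite node $\alpha$-LDP is (1) with the rows $A_i(t)$ of bipartite IBNs as units.

## 3 Fundamental limits

We first recall the limits against which the algorithms are measured. Fix the dimensions, $\Delta\le T/3$, $\rho\in(0,1]$ and $\kappa_0\in(0,1/2]$. Let $\mathcal P$ consist of the laws satisfying Assumption 1 with these parameters and $K=1$. The minimax risk is
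$$\mathcal R=\inf_Q\inf_{\hat\eta}\sup_{P\in\mathcal P}\mathbb E_{P,Q}|\hat\eta-\eta_1|,$$
where $Q$ ranges over the permitted mechanisms and $\hat\eta$ over functions of their output.

**Lemma 1** (Edge $\alpha$-LDP [1]). *If $\kappa_0^2\rho^2n\Delta(e^\alpha-1)^2\le1/68$, then $\mathcal R\ge\Delta/12$.*

**Lemma 2** (Bipartite node $\alpha$-LDP [1]). *If $\kappa_0^2\rho^2\sqrt{n_1}\Delta(e^\alpha-1)^2\le1/20$, then $\mathcal R\ge\Delta/12$.*

## 4 Consistent private change point algorithms

As in [1], two independent sequences satisfying Assumption 1, with the same means, are privatised independently. Call the results $U(t)$ and $V(t)$. For integers $0\le s<t<e\le T$, the CUSUM of a sequence $X$ and the NBS score are
$$\widetilde X(s,t,e)=\sqrt{\frac{(t-s)(e-t)}{e-s}}\,\big(\bar X_{(s,t]}-\bar X_{(t,e]}\big),\qquad S(s,t,e)=\big\langle\widetilde U(s,t,e),\widetilde V(s,t,e)\big\rangle.$$

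**Algorithm 1** (NBS [2]). The inputs are $U$, $V$, intervals $[\alpha_m,\beta_m]$ for $m=1,\dots,M$, and a threshold $\tau>0$. The first call is on $(0,T)$. A call on $(s,e)$ does the following.

1. For each $m$, intersect $[\alpha_m,\beta_m]$ with $[s,e]$. Remove $1/64$ of the resulting length, rounded down, from each end to obtain $[s_m,e_m]$.
2. Maximise $S(s_m,t,e_m)$ over $m$ and integers $s_m<t<e_m$, breaking ties arbitrarily. Stop if there is no candidate or if the maximum is at most $\tau$.
3. Otherwise record the maximising split $t=b$, and make calls on $(s,b)$ and $(b+1,e)$.

The intervals are independent of each other and of the data. The end points of each are independent and uniform on $\{1,\dots,T\}$, conditioned on the length being at most $R\Delta$. Here $R>3/2$ is the fixed constant called $C_R$ in [1]. Constants below depend on $R$ only. Write
$$p_*=1-\exp\Big\{\log\frac T\Delta-\frac{M\Delta}{192RT}\Big\}-\frac1T .$$

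We make explicit two conventions that the statements in [1] also require.

- A split $b$ is reported as the estimate $b+1$. This is because $\eta_k$ is the first index of a new segment, whereas a split is the last index of the old one. The shift matters only when the error bound is below one.
- Throughout this section $\Delta\ge2$. Intervals with end points in $\{1,\dots,T\}$ never read the observation at time 1, so NBS cannot see a change at $\eta_1=2$, however large it is.

The ordered estimates are denoted by $\hat\eta_1<\dots<\hat\eta_{\widehat K}$.

### 4.1 Edge $\alpha$-LDP

The mechanism is randomised response [10]. Each entry with $i\le j$ is flipped independently with probability $1/(1+e^\alpha)$, and the matrix is completed by symmetry.

**Theorem 3.** *Let $\Lambda=n\sqrt{\log T}+\log T$. There are constants $c_1,c_2,c_3>0$ such that, if $c_1\Lambda\le\tau\le c_2\kappa_0^2n^2\rho^2\Delta\alpha^2$, then with probability at least $p_*$,*
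$$\widehat K=K\quad\text{and}\quad\max_k|\hat\eta_k-\eta_k|\le\frac{c_3\Lambda}{\kappa_0^2n^2\rho^2\alpha^2}.$$

Theorem 3 of [1] has the same upper limit on $\tau$ and the same form of probability bound. It assumes $\tau\gtrsim n\log^{3/2}T$ and $\kappa_0^2\rho^2n\Delta\alpha^2\gtrsim\log^{2+\xi}T$ for some $\xi>0$, and bounds the error by a multiple of
$$\frac{\sqrt\Delta\,\log T}{\kappa_0n\rho\alpha}+\frac{\log^{3/2}T}{\kappa_0^2\rho^2n\alpha^2}.$$
Since $T\ge4$, we have $\Lambda\le2n\log T\le 2n\log^{3/2}T$. That theorem therefore follows, with its first error term deleted.

Our range for $\tau$ is non-empty once $\kappa_0^2\rho^2n\Delta\alpha^2$ exceeds a multiple of $\log T$. Together with Lemma 1, this recovers the phase transition found in [1].

### 4.2 Bipartite node $\alpha$-LDP

Each row is privatised independently by the mechanism of [11]. Write $N=n_2$. For $a\in\{\pm1\}^N$ let $H(a)=\{\omega\in\{\pm1\}^N:\langle\omega,a\rangle\ge0\}$, and put
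$$C_N=|H(a)|\Big/\binom{N-1}{\lfloor N/2\rfloor},\qquad B=C_N/\gamma .$$
These constants do not depend on $a$. Given a row $x$, draw independent signs $a_j$ with $\mathbb Ea_j=x_j$, and then draw $\omega$ uniformly from $H(a)$. Release $B\omega$ with probability $e^\alpha/(1+e^\alpha)$, and $-B\omega$ otherwise.

**Theorem 4.** *Let $\Lambda'=n_2\alpha^{-2}\big(\sqrt{n_1n_2\log T}+\log T\big)$. There are constants $c_1,c_2,c_3>0$ such that, if $c_1\Lambda'\le\tau\le c_2\kappa_0^2n_1n_2\rho^2\Delta$, then with probability at least $p_*$,*
$$\widehat K=K\quad\text{and}\quad\max_k|\hat\eta_k-\eta_k|\le\frac{c_3\Lambda'}{\kappa_0^2n_1n_2\rho^2}.$$

For comparison, put $\ell=\log(Tn_1n_2)$ and $r=\max\{\sqrt{n_2/n_1},\,n_2/n_1\}$. Theorem 4 of [1] has the same upper limit on $\tau$. It assumes $\tau\gtrsim n_1n_2r\ell^2/\alpha^2$ and $\kappa_0^2\rho^2\Delta\alpha^2\gtrsim r\ell^{2+\xi}$, and bounds the error by a multiple of
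$$\frac{\ell\sqrt{\Delta n_2/n_1}}{\kappa_0\rho\alpha}+\frac{r\ell^2}{\kappa_0^2\rho^2\alpha^2}.$$
Since $\Lambda'\le2n_1n_2\sqrt{n_2/n_1}\,(\log T)/\alpha^2$, that theorem also follows. Its first error term is deleted, and $r\ell^2$ improves to $\sqrt{n_2/n_1}\log T$.

### 4.3 A common guarantee

The two theorems use only the following properties of the mechanisms.

**Lemma 5.** *(a) Under randomised response, $\mathbb EU_{ij}(t)=(1-\gamma)/2+\gamma\Theta_{ij}(t)$, and $U(t)$ is sub-Gaussian with $\sigma^2=1/2$.*

*(b) Under the node mechanism, $\mathbb EU(t)=\Theta(t)$, and $U(t)$ is sub-Gaussian with $\sigma^2=8B^2\lesssim n_2/\alpha^2$.*

What remains is a statement about NBS that involves neither networks nor privacy.

**Proposition 6.** *Let $U(1),V(1),\dots,U(T),V(T)\in\mathbb R^d$ be independent and $\sigma$-sub-Gaussian, with $\mathbb EU(t)=\mathbb EV(t)=\mu(t)$. Suppose that $\mu$ changes exactly at $\eta_1,\dots,\eta_K$, with minimal spacing $\Delta\ge2$. Put $J_k=\|\mu(\eta_k)-\mu(\eta_k-1)\|$, $J=\min_kJ_k$ and*
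$$z=4\log T,\qquad\delta^2=16\sigma^2\sqrt{z(d+z)},\qquad\lambda=32R^{3/2}\delta .$$
*If*
$$9\lambda^2\le\tau\le J^2\Delta/(8R)^2,\tag{2}$$
*then with probability at least $p_*$, NBS returns $\widehat K=K$ and $|\hat\eta_k-\eta_k|\le\lambda^2/J_k^2$ for every $k$.*

*Remark.* For even $n_2$, the ties $\langle\omega,a\rangle=0$ can make the node mechanism violate (1); see [14]. Theorem 4 concerns accuracy and holds for either parity. Appending a zero column removes the ties and changes the theorem only by constants.

## 5 Conclusion

Both localisation theorems of [1] follow from one deviation bound, one exchange argument and a short induction. The table shows the resulting requirements on $\kappa_0^2\rho^2\Delta\alpha^2$, up to constants.

| | Infeasible below | Condition in [1] | Condition here |
|---|---|---|---|
| Edge LDP | $1/n$ | $(\log^{2+\xi}T)/n$ | $(\log T)/n$ |
| Node LDP | $1/\sqrt{n_1}$ | $r\ell^{2+\xi}$ | $\sqrt{n_2/n_1}\,\log T$ |

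The localisation error is $o(\Delta)$ whenever the last column is exceeded by a diverging factor. In the node case a factor $\sqrt{n_2}\log T$ still separates the lower and upper bounds, and we do not close this gap.

# Supplementary material

## A Proofs of results in Section 3

**Proof of Lemmas 1 and 2.** The priors are essentially those of [1]. The reduction to randomised response is due to [13].

*Construction.* Generate each network from independent bits. In the edge case these are the entries with $i\le j$. In the node case each row consists of one bit repeated $n_2$ times.

Put $\theta=(1-\kappa_0)\rho$. For a sign vector $w$, let bit $l$ have mean $\theta+\kappa_0\rho w_l$ at times $t\le\Delta$, and mean $\theta$ afterwards. In the edge case take $w_{ij}=v_iv_j$, with $v$ uniform on $\{\pm1\}^n$. In the node case take $w$ uniform on $\{1\}\times\{\pm1\}^{n_1-1}$. Each of these laws and its time reversal belong to $\mathcal P$, and their change points are $T-2\Delta\ge\Delta$ apart.

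*Reduction.* Given the earlier outputs, let $Q_0,Q_1$ be the output laws for the two values of a bit. By (1), $Q_x'=(e^\alpha Q_x-Q_{1-x})/(e^\alpha-1)$ is a probability measure, and
$$Q_x=\frac{e^\alpha Q_x'+Q_{1-x}'}{1+e^\alpha}.$$
The entire output can thus be simulated sequentially from independent randomised responses of the bits. It suffices to bound the risk when these responses are observed.

*Divergence.* The responses have means $p$ or $p+\gamma\kappa_0\rho w_l$, where $p=(1-\gamma)/2+\gamma\theta$. Since $p(1-p)\ge(1+e^\alpha)^{-2}$,
$$h:=\frac{\gamma^2\kappa_0^2\rho^2}{p(1-p)}\le\kappa_0^2\rho^2(e^\alpha-1)^2<1.$$
Let $\bar P$ be their joint law averaged over $w$, and let $P_0$ be the law with all means equal to $p$. With $w'$ an independent copy of $w$,
$$1+\chi^2(\bar P,P_0)=\mathbb E\prod_l(1+hw_lw_l')^\Delta\le\mathbb E\exp(\Delta h\langle w,w'\rangle).\tag{3}$$

In the node case, the right side is at most $\exp(\Delta h+n_1\Delta^2h^2/2)\le e^{1/20+1/800}<17/16$.

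In the edge case, $\langle w,w'\rangle=(n+\langle v,v'\rangle^2)/2$. For an independent standard normal $G$,
$$\mathbb Ee^{\Delta h\langle v,v'\rangle^2/2}=\mathbb Ee^{\sqrt{\Delta h}\,G\langle v,v'\rangle}\le\mathbb Ee^{n\Delta hG^2/2}=(1-n\Delta h)^{-1/2}.$$
So the right side of (3) is at most $e^{1/136}(68/67)^{1/2}<17/16$.

In both cases $\mathrm{TV}(\bar P,P_0)\le\sqrt{\chi^2}/2\le1/8$. Hence $\bar P$ is within total variation $1/4$ of its time reversal $\bar P'$. By the triangle inequality, the two average risks sum to at least $\Delta\int\min(d\bar P,d\bar P')\ge3\Delta/4$. Therefore $\mathcal R\ge3\Delta/8\ge\Delta/12$. ∎

## B Proofs of results in Section 4

**Proof of Theorems 3 and 4.** Apply Proposition 6 with $d=n_1n_2$, using Lemma 5. In the edge case, $J=\gamma\kappa_0n\rho\ge\alpha\kappa_0n\rho/3$ and $\lambda^2\lesssim\Lambda$. In the node case, $J=\kappa_0\rho\sqrt{n_1n_2}$ and $\lambda^2\lesssim\Lambda'$. ∎

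We now work in the setting of Proposition 6. Put $\nu_k=\eta_k-1$ for $0\le k\le K+1$, so that $\mu$ is constant on each $(\nu_k,\nu_{k+1}]$. Define
$$D(s,t,e)=\|\widetilde\mu(s,t,e)\|,\qquad\widehat D(s,t,e)=\sqrt{\max\{S(s,t,e),0\}}.$$
We use two events.

- $\mathcal A$: $|\widehat D-D|\le\delta$ at every triple $0\le s<t<e\le T$.
- $\mathcal M$: for each $1\le k\le K$, some $m$ has both $\nu_k-\alpha_m$ and $\beta_m-\nu_k$ in $[\Delta/4,\Delta/2]$.

Lemma 8 below gives $\mathbb P(\mathcal A\cap\mathcal M)\ge p_*$.

### B.1 The exchange argument

**Lemma 7.** *On $\mathcal A$, if $e-s\le R\Delta$ and $b$ maximises $S(s,\cdot,e)$, then*
$$D(s,b,e)^2\min_{0\le k\le K+1}|b-\nu_k|\le64R^3\Delta\delta^2 .$$

**Proof.** Let $g(s,e)=(e-s)\langle\bar U_{(s,e]},\bar V_{(s,e]}\rangle$. Expanding the inner products gives $S(s,t,e)=g(s,t)+g(t,e)-g(s,e)$. Consequently, for $s<t<t'<e$,
$$S(s,t,e)-S(s,t',e)=S(s,t,t')-S(t,t',e).\tag{4}$$

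We may assume that $D(s,b,e)>0$ and that $p<b<q$ for two consecutive points $p,q$ among the $\nu_k$. Let $\theta$ be the value of $\mu$ on $(p,q]$, and set
$$L=e-s,\quad u=b-p,\quad v=q-b,\quad x=\|\bar\mu_{(s,b]}-\theta\|,\quad y=\|\bar\mu_{(b,e]}-\theta\|.$$
Reversing time if necessary, assume $x\ge y$. Then $D(s,b,e)\le\sqrt L\,(x+y)/2\le x\sqrt L$, so it suffices to prove
$$x\sqrt{\min(u,v)}\le8R\delta.\tag{5}$$
Also $x>0$, which forces $p>s$.

*Move the split to $p$.* Optimality of $b$ and (4) give $S(s,p,b)\le S(p,b,e)$. On $\mathcal A$, therefore, $D(s,p,b)\le D(p,b,e)+2\delta$. Since $\mu=\theta$ on $(p,b]$, we have $\|\bar\mu_{(s,p]}-\theta\|=x(b-s)/(p-s)$, and the inequality reads
$$x\sqrt{u\,\frac{b-s}{p-s}}\le y\sqrt{u\,\frac{e-b}{e-p}}+2\delta .$$
Using $(1-a)^{-1/2}\ge1+a/2$ with $a=u/(b-s)$, we obtain
$$x\Big(1+\frac u{2L}\Big)\le y+\frac{2\delta}{\sqrt u}.\tag{6}$$
If $q\ge e$, then $y=0$ and (6) proves (5).

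*Move the split to $q$.* If $q<e$, then optimality and (4) also give $S(b,q,e)\le S(s,b,q)$. In the same way,
$$y\sqrt{v\,\frac{e-b}{e-q}}\le x\sqrt{v\,\frac{b-s}{q-s}}+2\delta .$$
Using $(1-a)^{1/2}\le1-a/2$ with $a=v/(q-s)$, we obtain
$$y\le x\Big(1-\frac v{2L}\Big)+\frac{2\delta}{\sqrt v}.\tag{7}$$

Adding (6) and (7) cancels $y$ and leaves
$$\frac{x(u+v)}{2L}\le\frac{4\delta}{\sqrt{\min(u,v)}}.$$
As $u+v\ge\Delta\ge L/R$, this proves (5). ∎

### B.2 The recursion

**Proof of Proposition 6.** Work on $\mathcal A\cap\mathcal M$. Put $\epsilon_k=\lambda^2/J_k^2$ for $1\le k\le K$, and $\epsilon_0=\epsilon_{K+1}=0$. Condition (2) gives
$$\lambda\le\frac{J\sqrt\Delta}{24R},\qquad\text{so that}\qquad\epsilon_k\le\frac{\lambda^2}{J^2}\le\epsilon:=\frac{\Delta}{(24R)^2}.\tag{8}$$

For $i<j$, say that a call on $(s,e)$ has *type* $(i,j)$ if
$$\nu_i-\epsilon_i\le s\le\nu_i+\epsilon_i+1\quad\text{and}\quad|e-\nu_j|\le\epsilon_j .$$
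We show by induction on $j-i$ that such a call, with its descendants, records one split within $\epsilon_k$ of $\nu_k$ for each $i<k<j$, and nothing else. The first call has type $(0,K+1)$ and $\epsilon<\Delta/2$, so this proves the proposition.

Let $\bar J=\max_{i<k<j}J_k$, with $\bar J=0$ if $j=i+1$.

**Step 1: an upper bound on every scanned triple.** Consider a triple $(s_m,t,e_m)$ scanned by the call. A unit step just after time $\nu$, where $s_m<\nu\le t$, has squared CUSUM
$$\frac{(\nu-s_m)^2(e_m-t)}{(t-s_m)(e_m-s_m)}\le\min\{\nu-s_m,\ e_m-\nu,\ t-s_m,\ e_m-t\}.$$
By symmetry, the same upper bound holds for $t\le\nu<e_m$.

Write $\mu$ as a constant plus its steps. Only steps with $s_m<\nu_k<e_m$ contribute to the CUSUM. There are at most $R+1\le2R$ of them, and all have $i\le k\le j$. A step with $k\in\{i,j\}$ contributes at most $J_k\sqrt{\epsilon_k}=\lambda$ in norm. The triangle inequality now gives
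$$D(s_m,t,e_m)\le2\lambda+2R\bar J\sqrt{\min(t-s,\,e-t)}.\tag{9}$$
If $j=i+1$, every score is thus at most $(2\lambda+\delta)^2<\tau$. The call stops, which is the base case.

**Step 2: a new change point is found.** Suppose $j>i+1$, and take a change point with index strictly between $i$ and $j$ and jump size $\bar J$. The interval that $\mathcal M$ provides for it has $\alpha_m\ge\nu_i+\Delta/2>s-1$ and $\beta_m\le\nu_j-\Delta/2<e$. Its end points are integers, so it lies in $[s,e]$.

After trimming, this interval extends at least $\Delta/4-\Delta/64\ge\Delta/5$ on each side of the change and contains no other change. At that split, $D\ge\bar J\sqrt{\Delta/10}$. The winning triple $(s_{m^*},b,e_{m^*})$ therefore satisfies
$$\min(\widehat D,D)\ge\bar J\sqrt{\Delta/10}-2\delta\ge\bar J\sqrt\Delta/4>\sqrt\tau,\tag{10}$$
where we used $\delta\le\lambda/32$, (8) and (2). So $b$ is recorded. By Lemma 7 and (10), some $k$ has
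$$|b-\nu_k|\le1024R^3\delta^2/\bar J^2=\lambda^2/\bar J^2\le\epsilon .$$

Since $2\lambda\le\bar J\sqrt\Delta/12$, comparing (9) with (10) gives $\min(b-s,e-b)\ge\Delta/(12R)^2=4\epsilon$. Thus $s+3\epsilon\le\nu_k\le e-3\epsilon$, which forces $i<k<j$. In particular $J_k\le\bar J$, and so $|b-\nu_k|\le\epsilon_k$.

The next two calls have types $(i,k)$ and $(k,j)$, and the induction hypothesis applies to both. ∎

### B.3 Probability bounds

**Lemma 8.** *We have $\mathbb P(\mathcal A^c)\le1/T$ and $\mathbb P(\mathcal M^c)\le(T/\Delta)\exp\{-M\Delta/(192RT)\}$.*

**Proof.** Fix a triple. The squared CUSUM weights sum to one, so $\zeta=\widetilde U-\widetilde\mu$ and $\zeta'=\widetilde V-\widetilde\mu$ are independent, centred and $\sigma$-sub-Gaussian. Moreover,
$$S-D^2=\langle\widetilde\mu,\zeta+\zeta'\rangle+\langle\zeta,\zeta'\rangle .$$
By the Chernoff bound, the first term has absolute value at most $2\sigma D\sqrt z\le\delta D/2$, except with probability $2e^{-z}$.

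For the second term we use the usual Gaussian linearisation [e.g. 15]. Let $G\sim N(0,I_d)$ be independent of the data, and let $h$, of either sign, satisfy $h^2\sigma^4=z/(d+z)$. Then
$$\mathbb Ee^{h\langle\zeta,\zeta'\rangle}\le\mathbb Ee^{h^2\sigma^2\|\zeta\|^2/2}=\mathbb Ee^{h\sigma\langle G,\zeta\rangle}\le\mathbb Ee^{h^2\sigma^4\|G\|^2/2}=(1+z/d)^{d/2}\le e^z .$$
By Markov's inequality, $|\langle\zeta,\zeta'\rangle|\le2z/|h|=\delta^2/8$, except with probability $2e^{-z}$.

When both bounds hold,
$$|\widehat D-D|\,(\widehat D+D)\le|S-D^2|\le\delta\max(D,\delta).$$
This forces $|\widehat D-D|\le\delta$, since otherwise the first factor would exceed $\delta$ and the second would be at least $\max(D,\delta)$. There are at most $T^3/6$ triples, and each fails with probability at most $4T^{-4}$. This proves the first claim.

For the second claim, $[\Delta/4,\Delta/2]$ contains at least $(\Delta-1)/4\ge\Delta/8$ integers. For each $k$, at least $\Delta^2/64$ pairs of end points therefore meet the requirement in $\mathcal M$. All of them lie in $\{1,\dots,T\}$ and give length at most $\Delta$. The total number of admissible pairs is at most $T(2R\Delta+1)\le3RT\Delta$. Each draw thus succeeds with probability at least $\Delta/(192RT)$, and a union bound over the $K\le T/\Delta$ changes finishes the proof. ∎

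**Proof of Lemma 5.** (a) The flip probability is $(1-\gamma)/2$, which gives the mean. For a matrix $h$, the variable $\langle h,U(t)-\mathbb EU(t)\rangle$ is a combination of independent centred bits with coefficients $h_{ii}$ and $h_{ij}+h_{ji}$, $i<j$. Their squares sum to at most $2\|h\|^2$. Hoeffding's lemma bounds the moment generating function by $\exp(\|h\|^2/4)$.

(b) Flipping coordinate $j$ pairs off the points of $H(a)$, except those with $a_j\omega_j=1$ and $\sum_{l\ne j}a_l\omega_l\in\{0,-1\}$. There are $\binom{N-1}{\lfloor N/2\rfloor}$ of these, so $\mathbb E(\omega\mid a)=a/C_N$. A released row $Z$ therefore has $\mathbb E(Z\mid a)=\gamma Ba/C_N=a$, and is unbiased. Stirling's formula and $|H(a)|\le2^N$ give $C_N\lesssim\sqrt N$, and hence $B^2\lesssim n_2/\alpha^2$.

Since $|H(a)|\ge2^{N-1}$, the law of $Z$ has density at most 2 with respect to the uniform law on $\{\pm B\}^N$, whatever the input. Let $Z'$ be an independent copy of $Z$, and let $Y,Y'$ be independent and uniform on $\{\pm B\}^N$. By Jensen's inequality, the symmetry of $Z-Z'$, and $\cosh-1\ge0$,
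$$\mathbb Ee^{\langle h,Z-\mathbb EZ\rangle}\le\mathbb E\cosh\langle h,Z-Z'\rangle\le1+4\,\mathbb E\big(\cosh\langle h,Y-Y'\rangle-1\big)\le1+4\big(e^{B^2\|h\|^2}-1\big)\le e^{4B^2\|h\|^2}.$$
Multiplying over the independent rows gives $\sigma^2=8B^2$. ∎
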